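\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\supe}{\supseteq}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}

\title{Seymour's decomposition theorem\\ for infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that a tame binary matroid, of any cardinality, is regular if and only if it has a tree-decomposition over 1-, 2- and 3-sums into graphic matroids, cographic matroids and copies of~$R_{10}$. This solves the problem of extending Seymour's theorem of 1980 to tame infinite matroids.
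\end{abstract}

\section*{Introduction}

A finite matroid is \emph{regular} if it is representable over every field. The cycle matroids of graphs are regular, as are their duals and a sporadic matroid~$R_{10}$. Seymour~\cite{Seymour} proved that all regular matroids are built from these by 1-, 2- and 3-sums. His theorem underlies the recognition of totally unimodular matrices, and it has been the model for structural matroid theory ever since.

Both the theorem and its proof rest on duality. For infinite matroids, duality is available through the axioms of Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{Axioms}, who built on work of Higgs and Oxley. One purpose of those axioms was to open infinite matroids to the methods of the finite theory. For representability the appropriate setting has turned out to be that of \emph{tame} matroids, in which every circuit meets every cocircuit finitely. These include all finitary matroids and their duals.

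Several of the classical theorems are now known in this setting. Bowler and Carmesin~\cite{Excluded} extended Tutte's excluded minor characterizations of the binary and the regular matroids. With Christian~\cite{Graphic} they showed that the tame matroids whose finite minors are graphic are the cycle matroids of graph-like topological spaces. Aigner-Horev, Diestel and Postle~\cite{ADP} decomposed every connected matroid along its 2-separations. Such extensions are not a matter of course: the intersection theorem holds for countable finitary matroids~\cite{Joo}, but it fails for countable matroids in general~\cite{OpenAI}.

Whether Seymour's theorem extends to tame matroids is Problem~2.1 in the Hamburg list of open problems on infinite matroids~\cite{Problems}. The problem asks for a tree-decomposition over 3-sums whose torsos are graphic, cographic, $R_{10}$ or~$R_{12}$. We know of no earlier answer, even for finitary matroids. We shall prove that such a decomposition always exists, whatever the cardinality of the matroid. Its torsos will be minors of the matroid, and $R_{12}$ will not be needed. We also prove the converse, and show how the matroid is recovered from its torsos and its behaviour at the ends of the tree.

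There are two difficulties. The first is that an infinite matroid is not determined by its finite restrictions, so it is not clear what the finite theorem should be applied to. We show that any finitely many finite minors of a tame matroid lie in a common finite minor, and that connectivity is witnessed in finite minors. Seymour's results then yield one 3-separation at a time.

The second difficulty is the more serious. Infinitely many nested separations need not form a tree: they can accumulate, and elements can be left over in the limit. The heart of the paper is a description of how 3-separations can accumulate. Unless at most one element is left over, infinitely many of them must cut the matroid, or its dual, along one and the same line. We then show that the separations we need can be chosen so as to avoid both these situations at once.

Some of our tools have earlier sources. Passing from finitely many circuits and cocircuits to a finite minor is the method of~\cite{Excluded}. The two configurations just mentioned are infinite versions of the paddles and copaddles of Oxley, Semple and Whittle~\cite{OSW}. For finite matroids, the 3-sums in Seymour's theorem were arranged into a tree by Dinitz and Kortsarz~\cite{DK} and by Aprile and Fiorini~\cite{AF}; like them, we shift separations so that they do not split the triangles of other sums. For infinite graphs, the passage from finite clique-sums to tree-decompositions was studied by K\v r\'\i\v z and Thomas~\cite{KT}.

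We define our decompositions and state the theorem in Section~\ref{sums}. Section~\ref{examples} has two examples of what can go wrong at limits. In Section~\ref{basics} we prove what we need about finite minors and torsos. Section~\ref{tight} treats accumulating 3-separations, and Section~\ref{mainproof} completes the proof. In Section~\ref{further} we draw two further conclusions and say what remains open.

Our terminology follows \cite{Axioms} for infinite matroids and \cite{Oxley} for finite ones. Throughout, $M$ is a matroid on a set~$E$, with closure operator $\cl$ and coclosure operator~$\cl^*$. We write $\ov X$ for $E\sm X$, and $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\sm\{e\}$. Every minor of $M$ has the form $(M/K)|F$ with $K$ and $F$ disjoint. Minors keep the names of their elements; an \emph{$N$-minor} is a minor isomorphic to~$N$.

\section{Sums of infinite matroids}\label{sums}

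In this section we set up the notions needed to state our theorem.

\subsection{Tame matroids and connectivity}

We shall use three standard consequences of the axioms; see~\cite{Axioms,Excluded}.
\begin{itemize}
\item[(S1)] A set is a union of circuits if and only if it meets no cocircuit in exactly one element.
\item[(S2)] Let $N=(M/K)|F$. Every circuit of $M$ inside $F\cup K$ meets $F$ in a union of circuits of~$N$, and every cocircuit of $M$ avoiding $K$ meets $F$ in a union of cocircuits of~$N$. Every circuit or cocircuit of $N$ is the intersection of $F$ with such a circuit or cocircuit of~$M$, which we call a \emph{lift} of it.
\item[(S3)] If $N$ and $N'$ have the same ground set, every circuit of $N$ is a union of circuits of~$N'$, and every cocircuit of $N$ is a union of cocircuits of~$N'$, then $N=N'$.
\end{itemize}

Minors and duals of tame matroids are tame. A tame matroid is \emph{binary, regular, graphic} or \emph{cographic} if all its finite minors are.%
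\footnote{By~\cite{Excluded}, the tame regular matroids are the tame matroids that are thinly representable over every field. By~\cite{Graphic}, the graphic ones are those represented by graph-like spaces.}
In a tame binary matroid, every circuit meets every cocircuit in an even number of elements~\cite{Excluded}.

Given $A\sub E$ and a base~$B$, extend $B\cap A$ to a base $I$ of $M|A$, and $B\sm A$ to a base $J$ of~$M|\ov A$. The \emph{connectivity} of $A$ is
$$\lambda_M(A):=|I\sm B|+|J\sm B|\in\N\cup\{\infty\}.$$
It does not depend on the choices made, it is invariant under duality, and every minor $N$ satisfies $\lambda_N(A\cap E(N))\le\lambda_M(A)$; see Bruhn and Wollan~\cite{BW}. The pair $(A,\ov A)$ is a \emph{$k$-separation} if $\lambda(A)<k\le|A|,|\ov A|$, and $M$ is \emph{3-connected} if it has no 1- or 2-separation.

\subsection{Guts}

Let $M$ be tame and binary. Call $S\sub E$ \emph{thin} if it meets every cocircuit finitely, and in this case let $\sigma(S)$ be the function
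$$D\mapsto|S\cap D|\bmod 2$$
on the set of cocircuits. The map $\sigma$ is $\F_2$-linear with respect to symmetric difference. A \emph{cycle} is a thin set $Z$ with $\sigma(Z)=0$. For $A\sub E$ put
$$U(A):=\{\,\sigma(S)\mid S\sub A\text{ thin}\,\}\qquad\text{and}\qquad G(A):=U(A)\cap U(\ov A).$$
The vector space $G(A)$ is the \emph{guts} of~$A$. We write $\sigma^*,U^*,G^*$ for the corresponding objects of~$M^*$. The following facts are immediate from~(S1) and the definitions.
\begin{itemize}
\item[(G1)] Circuits are cycles. Every finite subset of a cycle $Z$ is covered by finitely many disjoint circuits contained in~$Z$.
\item[(G2)] We have $U(X\cup Y)=U(X)+U(Y)$, and $e\in\cl(X)$ if and only if $\sigma(e)\in U(X)$. So a finite minor $(M/K)|F$ is represented by the vectors $\sigma(e)$, $e\in F$, modulo~$U(K)$.
\item[(G3)] $G(A)$ is the set of \emph{traces} $\sigma(Z\cap A)$ of the cycles~$Z$. In particular, $G(P\triangle Q)\sub G(P)+G(Q)$.
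\end{itemize}
We shall see in Lemma~\ref{dim} that $G(A)$ has dimension~$\lambda(A)$.

\subsection{Torsos}

Let $\lambda(A)\le2$. A \emph{marker} for $A$ is a set $K\sub A$ with $U(K)\cap G(A)=0$, together with elements $t_g\in A$, one for each non-zero $g\in G(A)$, such that $\sigma(t_g)\equiv g$ modulo~$U(K)$. Thus, contracting $K$ moves the elements $t_g$ into the guts of~$A$.

A \emph{star} is a family $(A_i)$ of disjoint subsets of $E$ that have connectivity at most~2 and have markers. Its \emph{centre} is $E_0:=E\sm\bigcup_iA_i$. A set \emph{respects} the star if it contains or avoids each~$A_i$. Let the sets $T_i$ be disjoint copies of the sets $G(A_i)\sm\{0\}$; each has 0, 1 or 3 elements. A set $S\sub E_0\cup\bigcup_iT_i$ is a \emph{shadow} of a cycle $Z$ if
$$S\cap E_0=Z\cap E_0\qquad\text{and}\qquad\sum_{g\in S\cap T_i}g=\sigma(Z\cap A_i)\quad\text{for all }i.$$
The \emph{torso} of the star is the matroid on $E_0\cup\bigcup_iT_i$ whose circuits are the minimal non-empty shadows. Lemma~\ref{torso} will show that this is a matroid, indeed a minor of~$M$.

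A \emph{tree-decomposition} of $M$ consists of a tree $T$ and a partition of $E$ into possibly empty \emph{parts}~$E_t$, one for each node $t$ of~$T$. Every component of $T-t$ defines a \emph{branch} at~$t$, the union of its parts. We speak of a \emph{sum decomposition} if the branches at every node form a star. The torsos of these stars are the \emph{torsos} of the decomposition. For a 1-, 2- or 3-sum of two finite binary matroids, the two torsos are the two summands.

\begin{theorem}\label{main}
A tame binary matroid is regular if and only if it has a sum decomposition each of whose torsos is graphic, cographic or isomorphic to~$R_{10}$.
\end{theorem}

\section{Examples}\label{examples}

In a finite matroid one can keep splitting along 3-separations until none are left. The following examples show two ways in which this fails for infinite matroids.

\subsection{Separations that accumulate}

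Take copies $M_q$ of $M^*(K_{3,3})$, one for each rational~$q$. Represent them in binary vector spaces that share a 2-dimensional subspace~$L$ and are independent modulo~$L$, so that $L\sm\{0\}$ is a triangle of each copy. All these vectors together form a finitary regular matroid. Let $P_q$ be the set of the six elements private to~$M_q$. The sets $\bigcup_{q<x}P_q$, for real~$x$, all have guts~$L$ and define nested 3-separations. No tree displays them all, since infinitely many of them lie between any two. The right decomposition splits off each $P_q$ separately.

The dual matroid has the same separations, but there they have no common guts. We shall have to avoid both kinds of chain.

\subsection{Elements left over}

Take a ray, and join two adjacent new vertices $u,v$ to all its vertices. Let $X_n$ be the set of edges incident with one of the first $n$ vertices of the ray. In the finite-cycle matroid of this graph, the sets $X_1\sub X_2\sub\dots$ all have connectivity~2. They are ordered like the edges of a ray, but they do not define a tree-decomposition, because the edge $uv$ lies in none of them. This edge lies in the closure of~$X_1$, and in the dual matroid it lies in its coclosure. So in either case it can be moved into the sets~$X_n$.

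\section{Basic properties}\label{basics}

We begin with three lemmas on finite minors. For these, $M$ need not be binary.

\begin{lemma}\label{amalgam}
If $N_1,\dots,N_m$ are finite minors of a tame matroid~$M$, then some finite minor of $M$ has them all as minors.
\end{lemma}

\begin{proof}
Let $N_j=(M/K_j)|F_j$. Choose a lift of every circuit and every cocircuit of every~$N_j$. Let $P$ be the union of the circuits chosen, and $Q$ the union of the cocircuits. As $M$ is tame, $F:=(P\cap Q)\cup\bigcup_jF_j$ is finite. Put $N:=(M/(P\sm F))|F$.

Let $K'_j:=(P\sm F)\cup(K_j\cap F)$. Then $(M/K'_j)|F_j$ is a minor of~$N$. The circuits chosen for $N_j$ lie inside $F_j\cup K'_j$, and the cocircuits chosen for $N_j$ avoid~$K'_j$. Hence this minor is~$N_j$, by (S2) and~(S3).
\end{proof}

Fix a base $B$ of~$M$, and for finite $F\sub E$ write $M[F]:=(M/(B\sm F))|F$. This matroid has $B\cap F$ as a base, and it is a minor of $M[F']$ whenever $F\sub F'$.

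\begin{lemma}\label{character}\
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item We have $\lambda_M(A)=\sup_F\lambda_{M[F]}(A\cap F)$. In particular, for $k\in\N$ the sets $A$ with $\lambda_M(A)\le k$ form a closed subset of the product space~$2^E$.
\item Let $X,Y$ be disjoint finite sets and $k\in\N$. If every set containing $X$ and avoiding $Y$ has connectivity at least $k$ in~$M$, then the same holds in some finite minor whose ground set contains~$X\cup Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I,J$ be as in the definition of~$\lambda_M(A)$, and let $S\sub I\sm B$ and $S'\sub J\sm B$ be finite. Extend $(B\cap A)\cup S$ to a base inside $B\cup S$. This base misses only finitely many elements of~$B$ \cite[Lemma~3.7]{Axioms}. If $F$ contains these and~$S$, then $(B\cap A\cap F)\cup S$ is independent in~$M[F]$. The same applies to $\ov A$ and~$S'$, so $\lambda_{M[F]}(A\cap F)\ge|S|+|S'|$ for all large~$F$.

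(ii) For each finite $F\supe X\cup Y$, the sets $A$ with $X\sub A\sub\ov Y$ and $\lambda_{M[F]}(A\cap F)<k$ form a closed subset of~$2^E$. These closed sets decrease as $F$ grows, and by (i) their intersection is empty. By compactness, one of them is empty.
\end{proof}

\begin{lemma}\label{threeconn}
Let $M$ be tame and 3-connected, and let $F_0\sub E$ be finite with $|F_0|\ge4$. Let $N_1,\dots,N_m$ be connected minors of~$M$ on subsets of $F_0$ of size at least~2. Then $M$ has a finite 3-connected minor whose ground set contains $F_0$ and which has every $N_j$ as a minor.
\end{lemma}

\begin{proof}
Call a minor $N$ with $F_0\sub E(N)$ \emph{good} if
$$\lambda_N(A)\ge\min\{|F_0\cap A|,\,|F_0\sm A|,\,2\}\quad\text{for all }A\sub E(N).$$
Then $M$ is good. Applying Lemma~\ref{character}\,(ii) to each bipartition of~$F_0$, and then Lemma~\ref{amalgam}, we find a finite good minor $N$ that has every $N_j$ as a minor. Choose $N$ minimal. Any 1-separation of $N$ has a side avoiding~$F_0$, which we could delete. So $N$ is connected.

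Suppose $N$ has a 2-separation $(A,A')$, with $|A\cap F_0|\le1$ say. Pick $e\in A$, in $F_0$ if possible. Write $N$ as a 2-sum, and let $N'$ be the summand containing~$A'$, with its basepoint renamed as~$e$. The other summand is connected, so it has a circuit through $e$ and the basepoint. Hence $N'$ is a proper minor of~$N$. It is good, because replacing $e$ with $A$ in a subset of $E(N')$ preserves its connectivity. In forming $N_j$ from $N$ we either remove all of~$A$, which amounts to deleting or contracting the basepoint, or we reduce $A$ to~$e$. In the latter case $e$ becomes parallel to the basepoint, as $N_j$ is connected. So every $N_j$ is a minor of~$N'$, contrary to the choice of~$N$.
\end{proof}

For the rest of this section, let $M$ be tame and binary.

\begin{lemma}\label{dim}
For all $A\sub E$ we have $\dim G(A)=\lambda(A)$ in $\N\cup\{\infty\}$. If $N=(M/K)|F$ is finite and $\lambda_N(A\cap F)=\lambda_M(A)$, then $G(A)$ is spanned by traces of circuits inside $F\cup K$, and so $G(A)\sub U((F\cup K)\sm A)$.
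\end{lemma}

\begin{proof}
In a finite binary matroid, $\lambda(A)$ is the rank of the bilinear form $(Z,D)\mapsto|Z\cap D\cap A|\bmod2$ between the cycle space and the cocycle space. Lifts of a circuit and a cocircuit of $N=(M/K)|F$ meet only in~$F$. So for every finite minor~$N$, the traces of the lifts of its circuits span a space of dimension at least $\lambda_N(A\cap F)$. By Lemma~\ref{character}\,(i), both assertions will follow once we have shown that $\dim G(A)\le\lambda(A)$.

Let $Z_1,\dots,Z_k$ be cycles with independent traces. There are cocircuits $D_1,\dots,D_k$ such that the matrix $(|Z_i\cap D_j\cap A|)$ is non-singular over~$\F_2$. Let $F:=\bigcup_{i,j}(Z_i\cap D_j)$ and $K:=\bigcup_iZ_i\sm F$, and put $N:=(M/K)|F$. By~(S2), each $Z_i\cap F$ meets every cocircuit of $N$ evenly, and each $D_j\cap F$ meets every circuit of $N$ evenly. Hence $k\le\lambda_N(A\cap F)\le\lambda_M(A)$.
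\end{proof}

\begin{lemma}\label{markers}
Let $\lambda_M(A)\le2$.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item Let $N=(M/K)|F$ satisfy $\lambda_N(A\cap F)=\lambda_M(A)$. Suppose that $A\cap F$ is empty, a singleton or a triangle of~$N$, according as this number is 0, 1 or~2. Then $K\cap A$ and the elements of $A\cap F$ form a marker for~$A$.
\item If $\lambda_M(A)\le1$, then $A$ has a marker.
\item If $M$ is 3-connected and $|A|\ge4$, then $A$ has a marker.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $N$, the rank of $A\cap F$ equals its connectivity, so each $t\in A\cap F$ is spanned by $F\sm A$. Lifting a circuit that shows this, we obtain a trace $g_t\in G(A)$ with $g_t\equiv\sigma(t)$ modulo $U(K\cap A)$. By~(G2), the vectors $\sigma(t)$ are distinct and non-zero modulo~$U(K)$. So the $g_t$ are all the non-zero vectors of~$G(A)$, and none of them lies in~$U(K)$.

(ii) We may assume that $\lambda(A)=1$. By Lemma~\ref{dim}, some circuit $C$ has a non-zero trace~$g$. Pick $t_g\in C\cap A$ and let $K:=(C\cap A)-t_g$. Then $\sigma(t_g)\equiv g$ modulo~$U(K)$, and $g\notin U(K)$ because $C\cap A$ is independent.

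(iii) We may assume that $\lambda(A)=2$. By Lemma~\ref{threeconn} there is a finite 3-connected minor $N$ that meets $A$ in a set $A'$ of at least four elements and $\ov A$ in a set $A''$ of at least two. Then $\lambda_N(A')=2$. If $A'$ were independent in~$N$, it would have rank~2 in the simple binary matroid~$N^*$, which is impossible. So $A'$ contains a circuit $C$ of~$N$, and $|C|\ge3$.

Every set containing $C$ and avoiding $A''$ has connectivity at least~2 in~$N$. By Tutte's linking theorem, in the form which preserves the restrictions to the two given sets~\cite{GGW}, $N$~has a minor on $C\cup A''$ in which $C$ is a circuit of connectivity~2. At most three elements of $C$ are spanned there by~$A''$, and contracting any other element of $C$ leaves a circuit of connectivity~2. So we can reduce $C$ to a triangle and apply~(i).
\end{proof}

Now let $(A_i)$ be a star, with centre~$E_0$. For every cocircuit $D$ of $M$ put
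$$D':=(D\cap E_0)\cup\bigcup_i\{\,g\in T_i\mid g(D)=1\,\}.$$
If $S$ is a shadow of~$Z$, then
\begin{equation}\label{parity}
|S\cap D'\cap T_i|\equiv|Z\cap D\cap A_i|\pmod2\quad\text{for all }i.
\end{equation}
Since $Z\cap D$ is finite and even, it follows that
\begin{equation}\label{even}
\text{no shadow meets $D'$ in a finite set of odd size.}
\end{equation}

\begin{lemma}\label{torso}
Choose a marker $K_i,(t_g)$ for each~$A_i$, and identify every $g\in T_i$ with~$t_g$. Let $M':=(M/\bigcup_iK_i)\,|\,(E_0\cup\bigcup_iT_i)$.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item Every circuit of $M'$ is a shadow, and every shadow is a union of circuits of~$M'$. Thus $M'$ is the torso of the star.
\item If $A$ respects the star, then $\lambda_M(A)=\lambda_{M'}(A\cap E(M'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z$ be a lift of a circuit $S$ of~$M'$. Then $\sigma(Z\cap A_i)$ and $\sum_{g\in S\cap T_i}g$ lie in $G(A_i)$ and are congruent modulo~$U(K_i)$. So they are equal, and $S$ is a shadow of~$Z$. If $D$ is a lift of a cocircuit of~$M'$, then every vector in $U(K_i)$ vanishes on~$D$, so that cocircuit is~$D'$. By \eqref{even} and~(S1), every shadow is a union of circuits of~$M'$.

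(ii) Put $S:=A\cap E(M')$. As $M'$ is a minor, we only have to show that $\lambda_M(A)\le\lambda_{M'}(S)$. Given a cycle~$Z$, let $Z'$ be its shadow with at most one element in each~$T_i$. By~\eqref{parity}, $Z'$~meets every set $D'$ finitely, and hence evenly. So $Z'$ is a cycle of~$M'$.

Consider any $k>\lambda_{M'}(S)$ cycles $Z_j$ of~$M$. By Lemma~\ref{dim} for~$M'$, there is a non-empty set $J$ of indices such that $Y:=S\cap\sum_{j\in J}Z'_j$ is a cycle of~$M'$. Let $D$ be any cocircuit of~$M$. The set $Y\cap D'$ is finite, so it is covered by finitely many disjoint circuits of $M'$ inside~$Y$. By \eqref{even} it is therefore even. By \eqref{parity} this says that $\sum_{j\in J}\sigma(Z_j\cap A)$ vanishes on~$D$. So the traces of the $Z_j$ are dependent, and $\dim G(A)<k$.
\end{proof}

Note that every $T_i$ of size~3 is a triangle of the torso: it is a shadow of the empty cycle, and it has connectivity~2.

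\begin{lemma}\label{refine}
Suppose that $M$ has a sum decomposition whose branches all have connectivity at most~1, and that each of its torsos $M_t$ has a sum decomposition. Then $M$ has a sum decomposition whose torsos are the torsos of the latter decompositions.
\end{lemma}

\begin{proof}
Take the disjoint union of the trees for the~$M_t$. An edge $tt'$ of the first tree gives rise to at most one new element in each of $M_t$ and~$M_{t'}$. Join the two nodes whose parts contain these, or any two nodes of the two trees if there are no such elements. Removing the new elements from the parts yields a tree-decomposition of~$M$.

Let $M'$ be the torso of $M_t$ at a node~$s$, viewed as a minor of~$M$, and let $A\sub E$ be a branch at $s$ of the combined decomposition. Two applications of Lemma~\ref{torso}\,(ii) give $\lambda_M(A)=\lambda_{M'}(A\cap E(M'))$, and $A\cap E(M')$ is accordingly empty, a singleton or a triangle. By Lemma~\ref{markers}\,(i), $M'$~arises from markers for the branches at~$s$. So it is their torso, by Lemma~\ref{torso}\,(i).
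\end{proof}

\section{Tight 3-separations}\label{tight}

Throughout this section $M$ is tame, regular and 3-connected, with at least four elements. So $M$ and $M^*$ are simple, and $\lambda(A)\ge\min\{|A|,|\ov A|,2\}$ for all~$A$.

Let $L$ be a 2-dimensional subspace of~$U(E)$. An element $e$ lies \emph{on}~$L$ if $\sigma(e)\in L$, and \emph{off}~$L$ otherwise. At most three elements lie on~$L$. An \emph{$L$-petal} is a set $P$ with $G(P)\sub L$ and $|\ov P|\ge2$ that has an element off~$L$. Since $G(\{e\})$ contains~$\sigma(e)$, a petal is never a singleton. So in fact $G(P)=L$.

A set $A$ with $\lambda(A)=2$ is \emph{loose} in $M$ if each of $A$ and $\ov A$ is the disjoint union of two $G(A)$-petals. We call $A$ \emph{tight} if $\lambda(A)=2$ and $|A|,|\ov A|\ge4$, and $A$ is loose neither in $M$ nor in~$M^*$. Complements of tight sets are tight, and tight sets have markers by Lemma~\ref{markers}\,(iii).

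Our key lemma says that tight sets cannot accumulate.

\begin{lemma}\label{chain}
Let $X_0\subsetneq X_1\subsetneq\dots$ be tight sets, and $W:=E\sm\bigcup_nX_n$. Then $|W|\le1$, and $W\sub\cl(X_n)\cup\cl^*(X_n)$ for some~$n$.
\end{lemma}

\begin{proof}
For $n<m$ we have $G(X_n)\cap G(X_m)=U(X_n)\cap U(\ov{X_m})$. This space has dimension at most~2; it decreases with $m$ and increases with~$n$. Passing to a subsequence, we may therefore assume that it is the same space $H$ for all $n<m$. Likewise, we may assume that $G^*(X_n)\cap G^*(X_m)=H^*$ for all $n<m$, and that every \emph{block} $P_n:=X_{n+1}\sm X_n$ has at least four elements. If $\dim H=2$, then $X_0,P_0,P_1$ and $\ov{X_2}$ are $H$-petals by~(G3), so $X_1$ is loose. Hence $\dim H\le1$, and dually $\dim H^*\le1$.

We claim that
$$\text{a circuit that misses infinitely many blocks meets only finitely many.}\eqno(*)$$
Indeed, if a circuit $C$ misses~$P_n$, then $\sigma(C\cap X_n)=\sigma(C\cap X_{n+1})\in H$. Infinitely many such $n$ give the same vector of~$H$. If $C$ meets infinitely many blocks, we can find two of these indices, $n<m$, such that $C\cap(X_m\sm X_n)$ is a non-empty proper subset of~$C$. This subset is a cycle, contradicting~(G1). Thus $(*)$ holds, and so does its dual.

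Choose a base of the restriction to $X_0\cup P_0\cup P_2\cup P_4\cup\dots$, extend it as far as possible into~$W$, and then extend it to a base $B$ of~$M$. For $w\in W\sm B$, the fundamental circuit $C_w$ misses all the odd blocks. For $w\in W\cap B$, the fundamental cocircuit $D_w$ misses all the even blocks. By~$(*)$, each $C_w$ and each $D_w$ lies inside $X_n\cup W$ for some~$n$. If $|W|\le1$, this proves the lemma.

Suppose then that $|W|\ge2$, so that $\lambda(W)\ge2$. Let $a$ be the dimension of the space spanned by the sets $C_w\sm W$, and $a^*$ the dimension of the space spanned by the sets $D_w\sm W$. In each $M[F]$, the connectivity of $W\cap F$ is the sum of the ranks of the two off-diagonal blocks of the fundamental matrix of~$B\cap F$. The columns of one block are restrictions of the sets $C_w\sm W$, and the rows of the other are restrictions of the sets $D_w\sm W$. So $a+a^*\ge2$, by Lemma~\ref{character}\,(i). Now $\sigma$ is injective on the thin subsets of~$B$, and it maps each $C_w\sm W$ into $G(X_n)$ for all large~$n$, and hence into~$H$. So $a\le1$, and dually $a^*\le1$. Therefore $a=a^*=1$.

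We can thus pick $C=C_w$ and $D=D_{w'}$ so that neither is contained in~$W$. Note that $C\cap D\sub\{w,w'\}\sub W$. Discarding some initial terms of our sequence, we may assume that $C\cup D\sub X_0\cup W$. Then $h:=\sigma(C\cap X_0)$ is the non-zero vector of~$H$, and $h(D)=0$. Since $D\cap X_0=D\cap X_1$ is a non-empty proper subset of a cocircuit, some circuit meets it oddly. So both $G(X_0)$ and $G(X_1)$ contain a vector that does not vanish on~$D$.

The space $V:=G(X_0)+G(X_1)$ has dimension~3. By (G3) it contains~$G(P_0)$, which has dimension at least~2 and vanishes on~$D$. So $G(P_0)$ is the space of all vectors in $V$ that vanish on~$D$, and it contains~$h$. Hence $G(X_0)$, $G(P_0)$ and $G(\ov{X_1})$ are the three 2-dimensional subspaces of $V$ containing~$h$. Their union is~$V$.

By Lemma~\ref{markers}\,(iii), the sets $X_0$, $P_0$ and $\ov{X_1}$ form a star. Any three vectors from their respective guts that sum to zero are the traces of a cycle. So the torso of this star is represented by the non-zero vectors of these three guts, and contains the Fano matroid~$F_7$. By Lemma~\ref{torso} this contradicts the regularity of~$M$.
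\end{proof}

Tightness survives when we move a single element:

\begin{lemma}\label{step}
If $A$ is tight, $e\in A$, $|A|\ge5$ and $\lambda(A-e)=2$, then $A-e$ is tight.
\end{lemma}

\begin{proof}
Suppose not. By duality we may assume that $A-e$ is loose in~$M$. Let $L:=G(A-e)$, and let $A-e=P_1\cup P_2$ and $\ov A+e=P_3\cup P_4$ be partitions into $L$-petals, with $e\in P_3$. Take a circuit $C$ through~$e$. As $\sigma(C\cap P_3)\in L\sub U(P_4)$, we can extend $C\cap P_3$ to a cycle inside $P_3\cup P_4$. So $U(\ov A)=U(\ov A+e)$, and $G(A)$ contains both $L$ and~$\sigma(e)$. Hence $G(A)=L$, and $e$ lies on~$L$. By~(G3), the sets $P_1+e$ and $P_3-e$ are again $L$-petals, so $A$ is loose.
\end{proof}

We now show that there are enough tight sets. Recall that $R_{12}$ is represented over $\F_2$ by the twelve vectors in
\begin{align*}
X&=\{\,e_1,\ e_5,\ e_1+e_5,\ e_2,\ e_6,\ e_2+e_6\,\},\\
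Y&=\{\,e_i,\ e_i+e_1+e_2,\ e_i+e_5+e_6\mid i=3,4\,\}.
\end{align*}
We use the names $X$ and $Y$ for the corresponding sets in any $R_{12}$-minor~$N$. Here $\lambda_N(X)=2$. The matroid $N|X$ consists of two disjoint triangles, $N/X$ of two parallel classes of size~3, $N|Y$ is $M(K_{2,3})$, and $N/Y$ is a triangle with every element doubled. So $N/Y$ and $N^*/X$ are connected, and neither of $X,Y$ meets the closure or the coclosure of the other. These properties are preserved if we dualize and exchange $X$ with~$Y$.

A set $A$ \emph{displays} $N$ if $\lambda_M(A)=2$ and $A\cap E(N)$ is $X$ or~$Y$. The next lemma holds in every tame binary matroid.

\begin{lemma}\label{display}
Let $A$ display the $R_{12}$-minor $N=(M/K)|F$.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item No element of $A\cap F$ lies in $\cl(\ov A)$ or in~$\cl^*(\ov A)$.
\item If $X\sub A$, then every $P\sub A$ with $G(P)\sub G(A)$ contains or avoids~$X$.
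\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{dim} we have $G(A)\sub U((F\cup K)\sm A)$.

(i) An element $e\in A\cap F\cap\cl(\ov A)$ has $\sigma(e)\in G(A)$. So it is spanned in $N$ by $F\sm A$, which is impossible. The second assertion is dual to the first.

(ii) Otherwise some circuit of $N/Y$ meets both $P$ and~$\ov P$. Let $Z\sub F\cup K$ be a lift of it. Since $\sigma(Z\cap P)\in G(A)$, we can extend $Z\cap P$ to a cycle by a subset of $(Y\cup K)\sm A$. So $Z\cap P\cap X$ is a union of circuits of~$N/Y$. But it is a non-empty proper subset of such a circuit.
\end{proof}

\begin{lemma}\label{tighten}
Let $(A_i)$ be a possibly empty star of tight sets. If an $R_{12}$-minor $N$ is displayed by a set that respects the star, then it is displayed by a tight set that respects the star.
\end{lemma}

\begin{proof}
Let $A$ be the given set, and suppose it is not tight. By duality we may assume that $A$ is loose in~$M$, and by taking complements that $X\sub A$. Put $L:=G(A)$, and partition $\ov A$ into $L$-petals $P_3$ and~$P_4$. As $L\sub U(\ov A)$, we have the following:
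\begin{equation}\tag{$\dagger$}\label{complete}
\begin{minipage}[c]{0.8\textwidth}
If $Q\sub A$ and $G(Q)\sub L$, then for every cycle $Z$ there is a cycle $Z'$ with $Z'\cap A=Z\cap Q$.
\end{minipage}
\end{equation}

Let $\mathcal Q$ be the set of all $Q$ that respect the star and satisfy $X\sub Q\sub A$ and $G(Q)\sub L$. It contains~$A$, and by \eqref{complete} and (G3) it is closed under finite intersections. For each cycle~$Z$, the map $Q\mapsto\sigma(Z\cap Q)$ is continuous in the product topologies. Since $L$ is finite, it follows that $P:=\bigcap\mathcal Q$ lies in~$\mathcal Q$. So $P$ displays~$N$, and $G(P)=L$. We show that $P$ is tight.

Suppose first that $P$ is the disjoint union of two $L$-petals $P_1$ and~$P_2$. We claim that no $A_i\sub P$ has elements off $L$ in both $S_1:=A_i\cap P_1$ and $S_2:=A_i\cap P_2$. Suppose it has. Applying \eqref{complete} to~$P_j$, we see that $G(S_j)\sub G(A_i)$ for $j=1,2$. One of the two sets, $S_2$ say, has at least two elements, so $G(S_2)=G(A_i)$. Then
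$$G(S_1)\sub U(P_1)\cap U(P_2)\sub L.$$
So $S_1$ is an $L$-petal, and $L=G(S_1)=G(A_i)=G(S_2)$. Hence $S_2$ is an $L$-petal too. So are $P_3$ and $\ov{A_i}\sm P_3$, by~(G3). This makes $A_i$ loose, and the claim follows.

By Lemma~\ref{display}, the set $X$ lies in one of $P_1,P_2$ and has no element on~$L$. By the claim, we can make $P_1$ and $P_2$ respect the star by moving elements on $L$ between them. The one containing $X$ then lies in~$\mathcal Q$, by~(G3), and it is a proper subset of~$P$. This contradiction shows that $P$ is not loose in~$M$.

Suppose now that $P$ is loose in~$M^*$. Then $\ov P$ has a partition into sets $Q_1,Q_2$ with $G^*(Q_1)=G^*(Q_2)=G^*(P)$. For every cocircuit $D$ we have $\sigma^*(D\cap Q_1)\in U^*(P)$, so $D\cap Q_1$ meets every circuit inside $\ov P$ evenly. By (G1) it meets every cycle $Z\sub\ov P$ evenly. Hence $Z\cap Q_1$ is a cycle for all such~$Z$, which means that
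$$U(Q_1)\cap U(Q_2)=0.$$
Every $v\in L$ thus has a unique expression $v=v_1+v_2$ with $v_j\in U(Q_j)$. Since $v\in U(P_3)$, we have $v_j\in U(P_3\cap Q_j)$, and similarly $v_j\in U(P_4\cap Q_j)$. So $v_j\in U(P_3)\cap U(P_4)=L$. Hence $L=L_1\oplus L_2$, where $L_j:=L\cap U(Q_j)$.

A vector $u\in G(Q_1)$ has the form $u'+v$ with $u'\in U(Q_2)$ and $v\in U(P)$. Then $v=u+u'\in G(P)=L$, so $u\in L_1$. Thus $G(Q_1)\sub L_1$, and likewise $G(Q_2)\sub L_2$. This is impossible, since $\lambda(Q_1)=\lambda(Q_2)=2$.
\end{proof}

\section{Proof of the decomposition theorem}\label{mainproof}

From the finite theory we need the three main steps of Seymour's proof. For (iii) in the form stated here, see also Truemper~\cite[Section~11.3]{Truemper}.

\begin{theorem}[Seymour~\cite{Seymour}]\label{finite}
Let $M$ be a finite regular matroid.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If $M$ is 3-connected and neither graphic nor cographic, it has an $R_{10}$-minor or an $R_{12}$-minor.
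\item If $M$ is 3-connected and has an $R_{10}$-minor, then $M\cong R_{10}$.
\item Every $R_{12}$-minor of $M$ is displayed by some subset of~$E$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{split}
Let $M$ be tame, regular and 3-connected, with no $R_{10}$-minor. Let $(A_i)$ be a possibly empty star of tight sets whose torso is neither graphic nor cographic. Then some tight set that respects the star displays an $R_{12}$-minor with at most three elements in each~$A_i$.
\end{lemma}

\begin{proof}
View the torso as a minor $M'$ of~$M$, as in Lemma~\ref{torso}, and let $E'$ be its ground set. Given $S\sub E'$, let $S^\circ$ arise from $S$ by moving each triangle $T_i$ wholly to that side of $(S,E'\sm S)$ which has at least two of its elements. Every element moved is spanned by the side it moves to. By (G2) and Lemma~\ref{dim}, finitely many such moves do not increase the connectivity. Hence $\lambda_{M'}(S^\circ)\le\lambda_{M'}(S)$, by Lemma~\ref{character}\,(i). Let $\hat S$ be the subset of $E$ that respects the star and meets $E'$ in~$S^\circ$. By Lemma~\ref{torso}\,(ii),
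$$\lambda_M(\hat S)\le\lambda_{M'}(S).$$
The same lemma shows that $M'$ has no loops or coloops.

Let us show that the simplification of $M'$ is 3-connected. If not, there is a set $S\sub E'$ with $\lambda_{M'}(S)\le1$ such that both $S$ and $E'\sm S$ have rank greater than $\lambda_{M'}(S)$. So each side has an element not spanned by the other, and this remains true for $S^\circ$ and $E'\sm S^\circ$. As $M'$ has no coloops, each of these two sets has at least two elements. Then $\hat S$ defines a 2-separation of~$M$, a contradiction.

By Tutte's excluded minor theorems~\cite{Oxley}, $M'$ has a minor isomorphic to $M(K_5)$ or $M(K_{3,3})$, and a minor isomorphic to the dual of one of these. The same is true of its simplification. By Lemma~\ref{threeconn}, two such minors lie in a common finite 3-connected minor. So $M'$ has an $R_{12}$-minor~$N$, by Theorem~\ref{finite}\,(i).

Suppose that no set displays $N$ in~$M'$. Then every set containing $X$ and avoiding $Y$ has connectivity at least~3. By Lemma~\ref{character}\,(ii) this holds in some finite minor of~$M'$, and by Lemma~\ref{amalgam} it holds in one that has $N$ as a minor. This contradicts Theorem~\ref{finite}\,(iii).

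So some $S$ displays $N$ in~$M'$. By Lemma~\ref{display}\,(i), no element of $N$ is moved in forming~$S^\circ$. Hence $\hat S$ displays $N$ in~$M$, and we can apply Lemma~\ref{tighten}. Finally, $E(N)\cap A_i\sub T_i$ for all~$i$.
\end{proof}

\begin{theorem}\label{main3}
Every 3-connected tame regular matroid is isomorphic to $R_{10}$ or has a sum decomposition whose branches are tight and whose torsos are graphic or cographic.
\end{theorem}

\begin{proof}
Let $M$ be such a matroid. If it has an $R_{10}$-minor and more than ten elements, then so does some finite 3-connected minor, by Lemma~\ref{threeconn}. This contradicts Theorem~\ref{finite}\,(ii). So we may assume that $M$ has no $R_{10}$-minor. If $M$ is graphic or cographic, a tree with one node will do. Otherwise Lemma~\ref{split}, applied to the empty star, gives us a tight set~$A_0$. We call $A_0$ and $\ov{A_0}$ the \emph{roots}.

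Call a set $A$ \emph{trim} if $\cl(\ov A)=\cl^*(\ov A)=\ov A$. By Zorn's Lemma there is a maximal set $\mathcal A$ of tight sets such that
\begin{itemize}\itemsep=0pt
\item both roots lie in~$\mathcal A$;
\item every other set in $\mathcal A$ is trim and is contained in a root;
\item any two sets in $\mathcal A$ are disjoint or comparable by inclusion.
\end{itemize}

Every $e\in E$ lies in only finitely many sets of~$\mathcal A$. Indeed, these sets form a chain. If this chain is infinite, it contains a strictly monotone infinite sequence. An increasing sequence avoids one of the roots, contrary to Lemma~\ref{chain}. For a decreasing sequence we apply Lemma~\ref{chain} to the complements. We find that $e$ lies in the closure or the coclosure of all but finitely many of them, contrary to trimness.

So every non-root $A\in\mathcal A$ lies in only finitely many other sets of~$\mathcal A$. Call the smallest of these its \emph{parent}. Joining every non-root to its parent, and the roots to each other, we obtain a tree on~$\mathcal A$. We put each $e\in E$ into the part of the smallest set in $\mathcal A$ that contains it. The branches at a node $A$ are then $\ov A$ and the children of~$A$. These are tight, so we have a sum decomposition.

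Suppose the torso at some node $A$ is neither graphic nor cographic. By Lemma~\ref{split} there is an $R_{12}$-minor $N$ with at most three elements in each branch at~$A$, and a tight set $A'$ that displays $N$ and respects these branches. Replacing $A'$ with its complement if necessary, we have $A'\sub A$. We can choose $A'$ minimal with these properties: the sets in an infinite decreasing sequence would have six elements of $N$ in common, contrary to Lemma~\ref{chain}.

We claim that $A'$ is trim. Suppose that some $e\in A'$ lies in the closure or the coclosure of~$\ov{A'}$. Then $\lambda(A'-e)\le2$. By Lemma~\ref{display}\,(i) we have $e\notin E(N)$, so $A'-e$ displays~$N$. Since the children of $A$ are trim, $e$~lies in no child contained in~$A'$. So $A'-e$ respects the branches at~$A$. It is tight by Lemma~\ref{step}, contradicting the minimality of~$A'$.

Now $A'$ contains exactly six elements of~$N$, while $A$ contains at least nine and each of its children at most three. So $A'\notin\mathcal A$. As $A'$ respects the branches at~$A$, it is disjoint from or comparable with every set in~$\mathcal A$. This contradicts the maximality of~$\mathcal A$.
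\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be tame and regular. It is the direct sum of its components~\cite{BW}, and any tree on the set of components gives a sum decomposition with these as its torsos. By Lemma~\ref{refine} we may thus assume that $M$ is connected. We may also assume that it has at least three elements.

By~\cite{ADP}, $M$ has a tree-decomposition whose branches have connectivity~1 and whose torsos are circuits, cocircuits or 3-connected. By Lemma~\ref{markers}\,(ii) it is a sum decomposition. The circuits of a torso in the sense of~\cite{ADP} arise from the circuits $C$ of $M$ not contained in one branch~$A_i$, by replacing each non-empty $C\cap A_i$ with the element of~$T_i$. These sets are shadows, and by (S2) they include all the circuits of our torso. So the two notions of torso agree. Circuits and cocircuits are graphic, and the other torsos are covered by Theorem~\ref{main3}. Lemma~\ref{refine} now yields the desired decomposition.

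\medbreak

Conversely, let $M$ be tame and binary, with a sum decomposition whose torsos are regular. Suppose that $M$ is not regular. By Tutte's theorem it has a minor $N=(M/K)|F$ isomorphic to $F_7$ or~$F_7^*$; we choose $F_7$ if possible. As $|F|=7$, there is a node each of whose branches $A_i$ contains at most three elements of~$F$.

Suppose first that some $F\cap A_i$ is a cocircuit of~$N$. Then $N\cong F_7^*$, and $F\sm A_i$ is a circuit $\{a,b,c,d\}$ of~$N$, every pair of which is its intersection with another circuit. Lifting these circuits, we find vectors in $G(A_i)$ that are congruent modulo $U(K\sm A_i)$ to $\sigma(\{a,b\})$, $\sigma(\{a,c\})$ and $\sigma(\{a,d\})$. These are distinct and non-zero, so they are all the non-zero vectors of~$G(A_i)$. Let $K_i,(t_g)$ be a marker for~$A_i$. As $U(K_i)\cap U(\ov{A_i})=0$, the set $\{a,b,c\}$ remains independent when we contract $(K\sm A_i)\cup K_i$. By~(G2), the elements $a,b,c,d$ and the three $t_g$ then form an $F_7$-minor, contrary to our choice of~$N$.

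So every $F\cap A_i$ is coindependent in~$N$, and each $e\in F\cap A_i$ is spanned in $N$ by $F\sm A_i$. Lifting a circuit gives a vector $g_e\in G(A_i)$ with $g_e\equiv\sigma(e)$ modulo $U(K\cap A_i)$. Put $H_i:=G(A_i)\cap U(K\cap A_i)$. Since $N$ is simple, the $g_e$ are distinct and lie outside~$H_i$. Let $N'$ be obtained from the torso by contracting
$$K':=(K\cap E_0)\cup\bigcup_i(T_i\cap H_i)$$
and restricting to $F\cap E_0$ and the elements~$g_e$. We identify each $g_e$ with~$e$.

A lift $Z$ of a circuit of $N$ has a shadow inside $F\cup K'$ that meets $F$ in~$Z\cap F$. For a lift $D$ of a cocircuit of~$N$, the set $D'$ avoids $K'$ and meets $F$ in $D\cap F$; by \eqref{even} and the dual of~(S1), it is a union of cocircuits of the torso. Hence $N=N'$, by Lemma~\ref{torso}\,(i), (S2) and~(S3). So the torso is not regular, a contradiction.
\end{proof}

\section{Reconstruction and further remarks}\label{further}

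A finite matroid is determined by the torsos of a sum decomposition. For an infinite matroid we must also know how its circuits may run towards the ends of the tree. Let us show that nothing else is needed. The argument adapts one of Bowler and Carmesin~\cite{Ubiquity}.

Consider a sum decomposition of a tame binary matroid~$M$, with tree~$T$ and torsos~$M_t$. The two sides of an edge $f$ of $T$ have the same guts~$G_f$, and a cycle has the same trace on both. A \emph{pattern} consists of a set $Y\sub E$ and vectors $g_f\in G_f$ such that, for every node~$t$, the set
$$S_t:=(Y\cap E_t)\cup\{\,g_f\mid f\text{ is an edge at }t\text{ and }g_f\ne0\,\}$$
is a union of circuits of~$M_t$. It is \emph{admissible} if for every ray $f_1f_2\dots$ in $T$ some cycle of $M$ has trace $g_{f_n}$ at $f_n$ for all large~$n$.

\begin{proposition}
The circuits of $M$ are the minimal non-empty sets $Y$ that occur in admissible patterns.
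\end{proposition}

\begin{proof}
A circuit and its traces form an admissible pattern, by Lemma~\ref{torso}\,(i). By (S1) it remains to show that the set $Y$ of an admissible pattern cannot meet a cocircuit $D$ in just one element~$e$. Suppose it does, with $e\in E_t$ say. By~\eqref{even}, no set $S_u$ meets the set $D'$ for the node $u$ in exactly one element. So $g_{f_1}(D)=1$ for some edge $f_1$ at~$t$. At the other end of $f_1$ we likewise find an edge $f_2\ne f_1$ with $g_{f_2}(D)=1$, and so on along a ray. Let $Z$ be a cycle that witnesses admissibility for this ray. As $Z\cap D$ is finite, it avoids the far side of $f_n$ for all large~$n$. For such $n$ we get $g_{f_n}(D)=0$, a contradiction.
\end{proof}

Lemma~\ref{threeconn} carries other splitter theorems over to tame matroids, just as it did for~$R_{10}$. For example, a finite 3-connected binary matroid with an $F_7$-minor but no $F_7^*$-minor is isomorphic to~$F_7$~\cite{Seymour}. So the same is true of tame matroids, and the first half of the proof of Theorem~\ref{main} gives the following.

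\begin{corollary}
Every tame binary matroid without an $F_7^*$-minor has a sum decomposition each of whose torsos is graphic, cographic, or isomorphic to $R_{10}$ or~$F_7$.\qed
\end{corollary}

Two questions are not settled here. We have not determined which prescriptions at the ends of a given tree of torsos yield a matroid; already for 2-sums this depends on the determinacy of infinite games~\cite{Determinacy}. And we have used tameness throughout. We do not know whether there is a comparable structure theorem for matroids that are not tame but whose finite minors are all regular.

\end{document}
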